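\documentclass{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim*}{Claim}
\newtheorem*{conjecture*}{Conjecture}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Clique}{\mathrm{Clique}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}

\title{On handicaps in the clique-building game of Erd\H{o}s}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a game of Erd\H{o}s, two players alternately claim edges of $K_n$, and Player 2 wins unless Player 1 ends with a strictly larger clique. Malekshahian and Spiro proved that Player 2 wins for a set of $n$ of density at least $3/4$. We determine how large a handicap this win can withstand. If Player 2 loses each turn with probability $\rho$, there is an explicit sharp threshold for $\rho$, of order $1/\log n$ for typical $n$, at which the winner changes. In particular, Player 2 still wins with high probability for almost all $n$ whenever $\rho=o(1/\log n)$. We also answer Erd\H{o}s's question on the biased game for every $n\ge650$, by showing that two edges per turn against one yield a strictly larger clique, and we show that $(1+o(1))p$ edges per turn suffice against $p$.
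\end{abstract}

\section{Introduction}

Among the problems of Erd\H{o}s collected by Guy \cite{guy} are several games in which two players divide the edges of a complete graph between them and then compare what they have built. Each player has to build and block at once, which sets these games apart from the Maker--Breaker games of \cite{beck}. This paper concerns the games in which the players compare cliques. Throughout, $\log$ denotes the binary logarithm.

\begin{definition*}(Clique-building game)
In $\Clique(n)$, Players 1 and 2 alternately claim one unclaimed edge of $K_n$, starting with Player 1, until no edge remains. Write $G_1$ and $G_2$ for their final graphs. Player 1 wins if $\omega(G_1)>\omega(G_2)$, and Player 2 wins otherwise.
\end{definition*}

\begin{conjecture*}[Erd\H{o}s \cite{guy}]
Player 2 wins $\Clique(n)$ whenever $n\ge3$.
\end{conjecture*}

Malekshahian and Spiro \cite{MS} used strategy stealing to prove this for a set of $n$ of density at least $3/4$, and Cambie and Provoost \cite{CP} verified it for $3\le n\le8$. The stealing argument accounts for every move exactly, so it says nothing about how secure Player 2's win is. We measure this by taking turns away from Player 2.

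\begin{definition*}(Clique-building game with lost turns)
The game $\Clique(n;\rho)$ has the rules of $\Clique(n)$, except that each turn of Player 2 is lost with probability $\rho$, independently of the past. The players learn whether a turn is lost only when it arrives.
\end{definition*}

Thus $\Clique(n;0)=\Clique(n)$. Put
\[f(n)=2\log n-2\log\log n+2\log e-3,\]
and let $d(n)$ be the distance from $f(n)$ to the nearest integer. Beck \cite[Theorem 6.4]{beck} proved that a player who only wants to build can guarantee a clique of order $\lfloor f(n)+o(1)\rfloor$ and no more. Our first result shows that $d(n)$ measures Player 2's margin of safety.

\begin{theorem}\label{main}
Fix $\ep>0$, let $n$ be sufficiently large, and let $\rho=\sigma\ln2/\log n$ with $\sigma\in[0,1]$.
\begin{enumerate}
\item[(a)] If $\sigma\le d(n)-\ep$, then Player 2 can win $\Clique(n;\rho)$ with probability at least $1-\ep$.
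\item[(b)] If $\sigma\ge d(n)+\ep$, then Player 1 can win $\Clique(n;\rho)$ with probability at least $1-\ep$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{density}
Fix $0<\ep<1/2$. If $\rho=o(1/\log n)$, then the set of $n$ for which Player 2 can win $\Clique(n;\rho)$ with probability at least $1-\ep$ has density $1$. This fails for $\rho=c/\log n$, however small the constant $c>0$ is.
\end{corollary}

There is no randomness when $\rho=0$, so Corollary~\ref{density} contains the density theorem of \cite{MS}. We prove Theorem~\ref{main} with one potential that builds and blocks simultaneously. It combines the Erd\H{o}s--Selfridge method \cite{ES} with two ideas of Beck \cite{beck}: penalizing overlapping winning sets, and moving dangerous sets to a separate small game.

Next we consider handicaps that involve no randomness.

\begin{definition*}(Biased clique-building game)
In $\Clique_{(p,q)}(n)$, Player 1 starts and claims $p$ edges per turn, while Player 2 claims $q$. The last turn may be shorter. For $p\ne q$, the player with the larger bias wins if their clique is strictly larger, and loses otherwise.
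\end{definition*}

Erd\H{o}s asked whether Player 2 wins $\Clique_{(1,2)}(n)$ for all $n\ge4$. The corresponding statement was proved for bias $(1,4)$ and large $n$ in \cite{MS}, and for bias $(1,3)$ and all $n\ge4$ in \cite{CP}. We reach the bias that Erd\H{o}s asked about.

\begin{theorem}\label{two}
Player 2 wins $\Clique_{(1,2)}(n)$ for every $n\ge650$.
\end{theorem}

Malekshahian and Spiro conjectured that the larger bias always wins when $n$ is large, and they proved this for $q\ge(2+o(1))p$. We replace $2$ by the best possible constant.

\begin{theorem}\label{bias}
If $p$ is sufficiently large and
\[q\ge\left(1+\frac{2\ln\ln p}{\ln p}\right)p,\]
then for all sufficiently large $n$, Player 2 wins $\Clique_{(p,q)}(n)$ and Player 1 wins $\Clique_{(q,p)}(n)$.
\end{theorem}

In the proofs, the player whose strategy we describe is called Blue (he), and the opponent is called Red (she).

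\begin{remark}\label{pass}
We allow Blue to pass. To implement a pass, he claims an arbitrary edge and continues to regard it as unclaimed. If his strategy later asks for that edge, he records it as his and passes again. Once the real board is full, he completes the imagined game in his head. His real graph contains his imagined one, so all our conclusions carry over to the real game.
\end{remark}

\section{The clique-building game with lost turns}

Both parts of Theorem~\ref{main} follow from one proposition, which we state after a standard estimate for overlapping cliques.

\begin{lemma}\label{overlap}
Let $\gamma=1/2+O(1/\log n)$, $j=f(n)+O(1)$ and $E=\binom nj\gamma^{\binom j2}$. Put
\[g(i)=\binom ji\binom{n-j}{j-i}\gamma^{\binom j2-\binom i2}.\]
For fixed integers $c,c'\ge0$ we have $\sum_{i=c}^{j-c'}g(i)\le n^{o(1)}(En^{-c}+n^{-c'})$.
\end{lemma}
\begin{proof}
We have $\gamma^{-j}=n^{2+o(1)}$ and
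\begin{equation}\label{binom}
\binom n{j-i}\le\binom nj\left(\frac j{n-j}\right)^i.
\end{equation}
For $c\le i\le0.9j$, these give $g(i)\le En^{-i(1-i/j-o(1))}\le En^{-c+o(1)}$. For $c'\le u\le0.1j$, we have
\[g(j-u)\le(jn)^u\gamma^{u(j-u)}=n^{-u(1-2u/j-o(1))}\le n^{-c'+o(1)}.\]
The sum has $n^{o(1)}$ terms.
\end{proof}

\begin{proposition}\label{both}
Fix $\delta\in(0,1)$. Suppose Blue and Red alternately claim edges of $K_n$, and lose their turns independently with respective probabilities $\rho_B,\rho_R=O(1/\log n)$. Put
\[\beta=\frac{1-\rho_B}{2-\rho_B-\rho_R},\qquad\alpha=1-\beta.\]
Let $k,\ell=f(n)+O(1)$ be integers such that
\[\mu:=\binom nk\beta^{\binom k2}\ge n^{2+\delta},\qquad\nu:=\binom n\ell\alpha^{\binom\ell2}\le n^{2-\delta}.\]
Then, whoever starts, Blue can ensure with probability $1-o(1)$ that he claims a $K_k$ and Red claims no $K_\ell$.
\end{proposition}
\begin{proof}
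Set
\[r=\lceil5/\delta\rceil,\qquad L=\left\lceil\frac{\log n}{\sqrt{\log\log n}}\right\rceil,\qquad D=(14r+2)L,\qquad m_0=\left\lceil\binom\ell2\Big/L\right\rceil.\]
Note that $\alpha^{-D}=n^{o(1)}$ and $m_0=o(\ell^{3/2})$.

\medskip\noindent\textit{Boxes.}
During the game Blue sets aside disjoint sets of $L$ edges, called \emph{boxes}. An edge is \emph{open} if it is unclaimed and lies in no box. An edge that is claimed while open is called a \emph{main} edge. Whenever Red claims an edge in a box, Blue devotes his next turn to claiming another edge of that box, and passes if there is none. If this turn is lost, he does not try again.

An $\ell$-set of vertices is \emph{safe} if it spans a blue main edge, or more than $2L/3$ edges of a single box. It is \emph{critical} if it is not safe and spans fewer than $(7r+2)L$ open edges. After each main edge of Red, Blue repeats the following until no critical set remains: he \emph{flags} a critical set and makes $L$ of its open edges into a new box. This makes the flagged set safe.

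The \emph{defect} of a critical set is the number of its edges that are open or lie in boxes. Its other edges are red main edges. The defect of a flagged set is its defect at the moment of flagging.

\medskip\noindent\textit{The blocking potential.}
Give each collection $\cC$ of $\ell$-sets a weight $w(\cC)$. Its initial value is $\alpha^{e(\cC)}$, where $e(\cC)$ counts the edges spanned by at least one member. When an open edge is claimed that lies in some member of $\cC$ but in no flagged member, we multiply $w(\cC)$ by $1/\alpha$ if Red claimed it, and by $0$ if Blue did. Nothing else changes the weight.

Suppose every member of $\cC$ is flagged or critical. Then the factor $0$ has never occurred, and every edge that has not contributed a factor $1/\alpha$ is counted in the defect of some member. Hence
\begin{equation}\label{defect}
w(\cC)\ge\alpha^{\text{sum of the defects of the members of }\cC}.
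\end{equation}
Call the following collections of distinct $\ell$-sets \emph{forbidden}:
\begin{enumerate}
\item[(i)] two sets that share between $4$ and $\ell-2$ vertices;
\item[(ii)] three sets with $\ell-1$ common vertices;
\item[(iii)] sets $A_0,A_1,\dots,A_m$, where $r\le m\le m_0$, such that $2\le|A_0\cap A_j|\le0.6\ell$ for $j\ge1$ and any two of $A_1,\dots,A_m$ share at most $3$ vertices.
\end{enumerate}
Define
\[Q=n^{-2+\delta/2}\alpha^{-D}\sum_{|A|=\ell}w(\{A\})+\sum_{\cC\text{ forbidden}}\alpha^{-2D|\cC|}w(\cC).\]

\begin{claim*}
Initially $Q=o(1)$.
\end{claim*}
\begin{proof}
The first term is at most $n^{-\delta/2+o(1)}$. By Lemma~\ref{overlap}, the collections of type (i) have total weight at most $n^{o(1)}(\nu^2n^{-4}+\nu n^{-2})$. Those of type (ii) have total weight at most $\nu\ell(n\alpha^{\ell-1})^2$. Both bounds are at most $n^{-\delta+o(1)}$.

For type (iii) we choose the sets in order. The choice of $A_0$ contributes $\nu$. Suppose that $A_j$ has $i\ge2$ vertices in earlier sets. These sets cover only $n^{o(1)}$ vertices, so by \eqref{binom} there are at most $\binom n\ell n^{-(1-o(1))i}$ choices for $A_j$. Let $z$ be the number of edges of $A_j$ spanned by earlier sets. If $i\le\sqrt\ell$, then $z\le i^2/2=o(i\ell)$. Otherwise $z\le0.3i\ell+3m_0=(0.3+o(1))i\ell$. Since $\alpha^{-\ell}=n^{2+o(1)}$, the choice of $A_j$ multiplies the total weight by at most
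\[\nu\sum_{2\le i\le\sqrt\ell}n^{-(1-o(1))i}+\nu\sum_{i>\sqrt\ell}n^{-(0.4-o(1))i}\le n^{-\delta+o(1)}.\]
Including the coefficients, type (iii) contributes at most $\sum_{m\ge r}n^{2-\delta m/2}=o(1)$.
\end{proof}

\begin{claim*}
As long as $Q<1$, every critical set shares edges with at most $7r$ boxes, has defect at most $D$, and spans at least $L$ open edges. Moreover, fewer than $n^{2-\delta/2}$ sets are flagged.
\end{claim*}
\begin{proof}
The first assertion implies the others. It bounds the defect by $(7r+2)L+7rL=D$. Just before Red's latest main edge, the set was neither safe nor critical, so it now has at least $(7r+2)L-1-7rL\ge L$ open edges. Finally, by \eqref{defect}, each flagged set contributes at least $n^{-2+\delta/2}$ to $Q$.

We prove the first assertion by induction on the number of flagged sets. We may therefore assume that all of them have defect at most $D$. By \eqref{defect} they contain no forbidden collection. In particular, two distinct flagged sets share either at most $3$ or exactly $\ell-1$ vertices, so sharing at least $\ell-1$ vertices is an equivalence relation on them.

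Each equivalence class has at most $7$ members. Indeed, let $A$ be its earliest member. Every other member omits exactly one vertex of $A$, and by (ii) no two omit the same vertex. Such a member was not safe when it was flagged, so the omitted vertex meets at least $L/3$ edges of the box of $A$. There are at most $6$ vertices with this property.

Now suppose that a critical set $A_0$ shares edges with more than $7r$ boxes. The flagged sets that own these boxes represent $j\ge r+1$ classes, and we choose one of them from each class. At most one chosen set shares more than $0.6\ell$ vertices with $A_0$. Thus $A_0$ and some $m=\min\{j-1,m_0\}$ of the chosen sets form a collection of type (iii). The defect of $A_0$ is at most $(7r+2)L+7(m+1)L$ if $m=j-1$, and at most $\binom\ell2\le mL$ if $m=m_0$. In either case the defects sum to at most $2D(m+1)$. By \eqref{defect} we get $Q\ge1$, a contradiction.
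\end{proof}

Flagging does not change $Q$, so Blue can carry out the flagging procedure as long as $Q<1$.

\medskip\noindent\textit{The building potential.}
Set $x_e=1$ for blue main edges, $x_e=\beta$ for open edges, and $x_e=0$ for all other edges. Consider the random graph that contains each edge $e$ independently with probability $x_e$. Let $X$ count its $k$-cliques, and let $Y_i$ count the ordered pairs of its $k$-cliques, possibly equal, that share at least $i$ vertices. With $a=n^{2-\delta/4}$ and $b=n^{2+\delta/2}$, define
\[P=\mu^{-2}\,\mathbb E\left[(X-\mu)^2+aY_2+bY_3\right]\ge0.\]
Initially $\mathbb EX=\mu$ and $\operatorname{Var}X\le\mathbb EY_2$, while Lemma~\ref{overlap} gives $\mathbb EY_i\le n^{o(1)}(\mu^2n^{-i}+\mu)$ for $i=2,3$. Hence initially $P=o(1)$.

Regard $P$ as a multilinear polynomial in the variables $x_e$. The polynomials $\mathbb EX^2$, $\mathbb EY_2$ and $\mathbb EY_3$ have nonnegative coefficients. For distinct edges $e,e'$, put $u=\mu^{-1}\partial_e\partial_{e'}\mathbb EX$. Two $k$-sets that span both $e$ and $e'$ share at least $3$ vertices, and all variables lie in $[0,1]$. It follows that $\mu^{-2}\partial_e\partial_{e'}\mathbb EY_3\ge u^2$, and so $\partial_e\partial_{e'}P\ge-2u+bu^2\ge-1/b$. The same argument applies to a single edge and $Y_2$. Thus
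\begin{equation}\label{deriv}
\partial_e\partial_{e'}P\ge-1/b,\qquad\partial_eP\ge-1/a.
\end{equation}

\medskip\noindent\textit{The strategy.}
Let $\Phi=P+Q$, viewed as a multilinear polynomial in the variables of the open edges. Here $w(\cC)$ is a nonnegative constant times the product of $1-x_e$ over the open edges $e$ that can still change it. Claiming an open edge $e$ amounts to changing $x_e$ from $\beta$ to $1$ (for Blue) or to $0$ (for Red). The mixed second derivatives of $Q$ are nonnegative, so $\partial_e\partial_{e'}\Phi\ge-1/b$. Since $\Phi$ is multilinear and nonnegative on the unit cube, an opening move by Red multiplies it by at most $1/\alpha$. Hence $\Phi=o(1)$ at Blue's first turn.

Divide the rest of the game into \emph{rounds}. A round begins with a turn of Blue that is not a reply in a box. It ends as soon as Red loses a turn or claims an open edge, and it includes the flagging that follows. At the start of a round, let $\Delta$ be the maximum of $0$ and the numbers $-\partial_e\Phi$ over open edges $e$. Blue claims an edge attaining the maximum if $\Delta>0$, and passes otherwise.

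With probability $1-\rho_B$ this turn is not lost, and then $\Phi$ decreases by $\alpha\Delta$. Whether or not it is lost, every open edge $e'$ afterwards satisfies $-\partial_{e'}\Phi\le\Delta+1/b$. Moves in boxes do not affect $\Phi$. Red claims an open edge in this round with probability at most $1-\rho_R$, and doing so increases $\Phi$ by at most $\beta\Delta+1/b$. The terms involving $\Delta$ have nonpositive total expectation, because
\[(1-\rho_B)\alpha=(1-\rho_R)\beta.\]
Finally, by \eqref{deriv}, each edge placed in a box increases $\Phi$ by at most $1/a$.

Stop the process if $Q$ reaches $1$. By the second claim, the errors $1/a$ and $1/b$ add up to at most
\[\eta:=Ln^{2-\delta/2}/a+n^2/b=o(1).\]
So $\Phi+\eta-(\text{errors so far})$, observed between rounds, is a nonnegative supermartingale with initial value $o(1)$. By the maximal inequality, with probability $1-o(1)$ the process is never stopped and ends with $\Phi<1$. At the end no edge is open, so $X$ is simply the number of $k$-cliques formed by blue main edges. Then $P<1$ gives $X>0$. Also, no set is critical at the end, so every $\ell$-set is safe.

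It remains to check the boxes. Each box calls for at most $L$ replies. The probability that some box has at least $L/4$ lost replies is therefore at most $n^22^L\rho_B^{L/4}=o(1)$. If there is no such box, Red leads Blue by at most $L/4+1$ edges in each box, so she owns at most $2L/3$ of its edges. Every safe set then spans a blue edge, and Red has no $K_\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For $j=f(n)+O(1)$, Stirling's formula gives
\[\log\left(\binom nj2^{-\binom j2}\right)=j\left(\log\frac{en}j-\frac{j-1}2\right)+O(\log j)=(2+f(n)-j+o(1))\log n.\]
Put $\gamma_1=1/(2-\rho)$ and $\gamma_2=(1-\rho)/(2-\rho)$. We have $2\gamma_1=1+\rho/2+O(\rho^2)$, $2\gamma_2=1-\rho/2+O(\rho^2)$ and $\binom j2\rho/2=(\sigma+o(1))\ln n$. Therefore
\[\binom nj\gamma_1^{\binom j2}=n^{2+f(n)-j+\sigma+o(1)},\qquad\binom nj\gamma_2^{\binom j2}=n^{2+f(n)-j-\sigma+o(1)}.\]
We may assume that $\ep<1$, and we apply Proposition~\ref{both} with $\delta=\ep/2$. For (a), let Blue be Player 2, so that $(\beta,\alpha)=(\gamma_2,\gamma_1)$, and take $k=\lfloor f(n)\rfloor$ and $\ell=k+1$. With probability $1-o(1)$ we obtain $\omega(G_2)\ge k\ge\omega(G_1)$. For (b), let Blue be Player 1, so that $(\beta,\alpha)=(\gamma_1,\gamma_2)$, and let $k=\ell$ be an integer nearest to $f(n)$. With probability $1-o(1)$ we obtain $\omega(G_1)\ge k>\omega(G_2)$.
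\end{proof}

\begin{proof}[Proof of Corollary~\ref{density}]
For large integers $j$, define the real number $n_j$ by $f(n_j)=j$. Since $f'(x)\sim2/(x\ln2)$, we have $n_{j+1}/n_j\to\sqrt2$. For $0<\eta<1/2$, the solutions of $|f(x)-j|\le\eta$ form an interval of length $\Theta(\eta n_j)$ around $n_j$. Hence $\{n:d(n)\le\eta\}$ has upper and lower density $\Theta(\eta)$. The first statement follows from Theorem~\ref{main}(a) on letting $\eta\to0$. The second follows from Theorem~\ref{main}(b) with $\eta=\sigma/3$.
\end{proof}

\section{Two edges against one}

For the biased games we use Beck's biased version \cite{beck82} of the Erd\H{o}s--Selfridge argument. We need a form in which the winning sets may change over time.

\begin{lemma}\label{weights}
Suppose Red claims at most $p$ edges per turn and Blue claims $s$. Consider finitely many items with nonnegative weights. During each turn of Blue and the following turn of Red, each item \emph{watches} a set of edges known to Blue. Its weight becomes $0$ if Blue claims a watched edge, and is multiplied by at most $1+sj/p$ if Red claims $j$ watched edges. Weights never increase otherwise. Then Blue can ensure that the total weight never exceeds its value at the start of his first turn.
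\end{lemma}
\begin{proof}
The \emph{load} of an edge is the total weight of the items that watch it. Blue claims an unclaimed edge of largest current load, $s$ times in succession. If the largest remaining load is $w$, then he has removed weight at least $sw$. Red's next turn adds at most $(s/p)\cdot pw$.
\end{proof}

To prove Theorem~\ref{two}, Blue builds a clique one vertex at a time, and spends both his edges on this whenever Red interferes with it. He answers all her other moves by blocking. Red's interference is paid for in advance, by giving extra weight to the vertices involved.

\begin{proof}[Proof of Theorem~\ref{two}]
Put $N_j=\frac{10}3(3/2)^{j-1}$. Choose $k$ with $N_k\le n<N_{k+1}$, and let $m=\lfloor N_k\rfloor$. Since $N_{14}<650$, we have $k\ge14$. We show that Blue, playing second, can claim a $K_k$ and prevent Red from doing so.

Blue maintains a blue clique $Z$, a vertex $v\in Z$, and disjoint sets $J,U$ of \emph{candidates} outside $Z$, with the following properties:
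\begin{itemize}
\item all edges from $J$ to $Z$, and from $U$ to $Z\setminus\{v\}$, are blue;
\item no edge from $U$ to $v$ is red;
\item the red edges between candidates form a matching.
\end{itemize}
The words \emph{matched} and \emph{partner} refer to this matching. After Red's first move, Blue takes for $U$ a set of $m-1$ vertices that contains her edge. He picks $v\notin U$ and sets $Z=\{v\}$ and $J=\emptyset$.

A \emph{step} consists of the following two operations, in order.
\begin{enumerate}
\item \emph{Promotion.} If $U=\emptyset$ and $J\ne\emptyset$, move a vertex from $J$ to $Z$ and make it the new $v$. Discard its partner, if it has one, and move the rest of $J$ to $U$.
\item \emph{Joining.} If $U\ne\emptyset$, move a vertex $u$ from $U$ to $J$, and claim $uv$ unless it is already blue. Choose $u$ unmatched if possible, and failing that, with its partner in $J$ if possible.
\end{enumerate}
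Blue uses his first turn to make two steps. A later move of Red is \emph{inner} if it joins $v$ to $U$ or joins two candidates, and \emph{outer} otherwise. If an inner edge joins $v$ to $u\in U$, Blue discards $u$. If it joins two candidates of which at least one was already matched, he discards one such matched endpoint. If it joins two unmatched candidates, he discards nothing. In each case the three properties are restored, and he then makes two steps. His replies to outer moves are described below. When the game is over, we continue making steps until no candidate remains. The edges these steps require are not red, so they are already blue.

\begin{claim*}
At the end, $|Z|\ge k$.
\end{claim*}
\begin{proof}
Let $e_U$ be the number of matching edges inside $U$, and let $e_J$ be the number of other matching edges. Consider
\[W=(3/2)^{|Z|}\left(|J|+\frac23|U|-\frac13e_U-\frac12e_J+\frac{10}3\right).\]
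We measure changes of $W$ in units of $(3/2)^{|Z|}$. A joining gains $1/6$ if the partner of $u$ lies in $U$, and gains $1/3$ otherwise. Before a promotion, write $\phi=|J|-e_J/2$. In the new units, $W$ equals $\frac23\phi+\frac{20}9$ before the promotion and is at least $\frac23(\phi-\frac32)+\frac{10}3$ after it. So a promotion gains at least $1/9$.

An inner move, together with its discard, loses $2/3$ if an unmatched vertex of $U$ is discarded. Every other inner move adds a matching edge or removes a matched vertex, and loses at most $1/2$.

We compare each inner move with the last two steps before it. Both steps included a joining, since candidates remain. Suppose first that no promotion occurred between the joinings. If the first gained $1/6$, then the second gained $1/3$, so together they gained at least $1/2$. If $U$ still contains an unmatched vertex, both joined vertices were unmatched and the gain was $2/3$.

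Suppose instead that a promotion occurred between them. The first joining emptied $U$, so together with the promotion it gained at least $2/9+1/9=1/3$ in the new units. The second joining gained at least $1/6$, and gained $1/3$ if $U$ still contains an unmatched vertex.

In all cases the gain covers the loss. Thus the final value $\frac{10}3(3/2)^{|Z|}$ of $W$ is at least its initial value $m+7/2>N_k$, which gives $|Z|\ge k$.
\end{proof}

It remains to block Red. For a $k$-set $A$, let $c(A)$ be the number of candidates in $A$, and let $r(A)$ be the number of red edges in $A$ that do not join two candidates. Give $A$ weight $0$ if it spans a blue edge, and otherwise give it weight
\[9^{c(A)}\,3^{r(A)-\binom k2}.\]
No weight increases in a step, or in an inner move followed by its discard. Indeed, every newly counted edge is incident with a vertex that ceases to be a candidate, and each such vertex accounts for at most two of these edges. An outer move triples the weight of each set that spans it. Blue answers outer moves as in Lemma~\ref{weights} with $(p,s)=(1,2)$, where each $k$-set watches its own edges. The first outer move at most triples the total weight, so the total never exceeds
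\[3\cdot3^{-\binom k2}\,\frac{(n+8m)^k}{k!}.\]
We have $n+8m<\frac{95}3(3/2)^{k-1}$. The displayed quantity is therefore less than $1$ provided that
\[\frac{95}3\le\left(\frac{k!}3\right)^{1/k}\left(\frac2{\sqrt3}\right)^{k-1}.\]
Both factors on the right increase with $k$, and for $k=14$ they exceed $5.5$ and $6.4$ respectively. So the inequality holds. A red $K_k$ would end with weight $1$, and hence there is none.
\end{proof}

\section{The biased clique-building game}

As in \cite{MS}, Blue divides each turn between blocking and building. For the building he uses the following result.

\begin{theorem}[Gebauer \cite{gebauer}]\label{geb}
Fix $t,p\ge1$. A player who starts and claims $t$ edges of $K_n$ per turn, against an opponent who claims $p$, can build a clique of order $\left(t/\ln(p+1)-o(1)\right)\ln n$.
\end{theorem}

With $s$ blocking edges per turn, Beck's criterion holds Red to a clique of order about $2p\ln n/\ln(s+1)$. We remove the factor $2$ as follows. To come near this bound, Red must often claim many edges of her clique in one turn. Naming such a turn identifies many vertices at once, so Blue has far fewer possibilities to guard against.

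\begin{proposition}\label{block}
Fix integers $p,s\ge1$ and $h\ge3$, and a real number
\[\kappa>\max\left\{\frac{h+2}{h-2}\cdot\frac p{\ln(s+1)},\ \frac{h^6}{\ln(1+s/p)}\right\}.\]
Suppose Red starts and claims $p$ edges per turn, and Blue claims $s$. For large $n$, Blue can prevent a red clique of order $k=\lceil\kappa\ln n\rceil$.
\end{proposition}
\begin{proof}
Put $m=\lceil k/h\rceil$. After Red's $t$th turn, list the at most $2p$ endpoints of the edges she claimed in it, and give the $i$th of them the \emph{label} $(t,i)$. A vertex may receive many labels. Blue applies Lemma~\ref{weights} to two kinds of items.

The items of the first kind are the $k$-sets. Each has initial weight $n^{-k}$ and watches its own edges. Its weight is multiplied by $1+s/p$ in each turn of Red, after her first, in which she claims at least one of these edges.

An item of the second kind is a pair $(\Lambda,Y)$. Here $Y$ is a set of $m$ vertices, and $\Lambda\subseteq[n^2]\times[2p]$ has at most $k/h^2$ distinct first coordinates. The number $S$ of such pairs satisfies
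\begin{equation}\label{count}
\ln S\le m\ln n+\frac k{h^2}\ln(n^24^p)=\left(\frac{h+2}{h^2}+o(1)\right)k\ln n.
\end{equation}
Each pair has initial weight $1/S$. It watches the edges between $Y$ and the vertices that have already received a label in $\Lambda$. When Red claims $j$ watched edges, its weight is multiplied by $(s+1)^{j/p}$, which is at most $1+sj/p$ by convexity.

The total weight thus never exceeds $2$. Suppose that Red nevertheless builds a clique on a $k$-set $K$. The weight of $K$ shows that she claims edges of $K$ in at most $k\ln n/\ln(1+s/p)+O(1)$ turns.

We go through her turns in order and \emph{expose} vertices of $K$. If the edges of $K$ claimed in a turn touch at least $h^2$ unexposed vertices, we expose all these vertices. Otherwise we do nothing. There are at most $k/h^2$ exposing turns. Call an edge of $K$ \emph{early} if neither endpoint was exposed before the turn in which it was claimed. An exposing turn contains at most $p$ early edges, and any other turn contains at most $h^4/2$. By the second bound on $\kappa$, for large $n$ the number of early edges is at most
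\[\frac{h^4k\ln n}{2\ln(1+s/p)}+O(k)<\binom m2.\]
In particular, fewer than $m$ vertices are never exposed.

Let $X$ consist of the first $k-m$ exposed vertices, with ties broken arbitrarily, and let $Y=K\setminus X$. Let $\Lambda$ consist of the labels that the vertices of $X$ received in the turns in which they were exposed. The item $(\Lambda,Y)$ watches only edges of $K$, so its weight never becomes $0$. No vertex of $Y$ is exposed in an earlier turn than a vertex of $X$. Hence every edge between $X$ and $Y$ is either early or is watched when Red claims it. There are at least
\[m(k-m)-\binom m2\ge\frac{h-2}{h^2}k^2\]
edges of the latter kind. The final weight of $(\Lambda,Y)$ is at most $2$, so
\[\frac{\ln(s+1)}p\cdot\frac{h-2}{h^2}k^2\le\ln(2S).\]
Together with \eqref{count}, this contradicts the first bound on $\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bias}]
Let Blue be the player with bias $q$. By Remark~\ref{pass} we may assume that Red starts. Take $h=\lceil\ln p\rceil$ and $s=\lceil p/\ln p\rceil$. Then $\ln(s+1)\ge\ln p-\ln\ln p$ and $h^6/\ln(1+s/p)=O(\ln^7p)$. So Proposition~\ref{block} applies with some
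\[\kappa=\frac p{\ln p}\left(1+\frac{\ln\ln p+O(1)}{\ln p}\right).\]
Blue spends $s$ edges per turn on that strategy. With the other $q-s$ edges he follows Theorem~\ref{geb} on the vertices that Red's first turn did not touch. If one strategy asks for an edge that the other has already claimed, he passes on that edge. For large $p$,
\[\frac{q-s}{\ln(p+1)}\ge\frac p{\ln p}\left(1+\frac{2\ln\ln p-O(1)}{\ln p}\right)>\kappa.\]
Thus Blue ends with a strictly larger clique once $n$ is large.
\end{proof}

\section{Concluding remarks}

We have not proved Erd\H{o}s's conjecture in full. Theorem~\ref{main} shows that $d(n)\to0$ along any infinite sequence of counterexamples. It also shows why these values are delicate: when $d(n)\to0$, Player 2 is defeated by the loss of a fraction $o(1/\log n)$ of the turns. A proof for these $n$ must therefore be sensitive to handicaps of that size.

For the biased game, our argument leaves out $\Clique_{(1,2)}(n)$ with $n<650$, so Erd\H{o}s's question is reduced to finitely many boards. The conjecture of \cite{MS} that every $q>p$ suffices also remains open. In the proof of Theorem~\ref{bias}, nearly all of the loss comes from fixing in advance how each turn is divided. It would be interesting to let this division respond to Red's moves, as it does in the proof of Theorem~\ref{two}.

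\begin{thebibliography}{9}

\bibitem{beck82}
J.~Beck. Remarks on positional games. I. \emph{Acta Mathematica Academiae Scientiarum Hungaricae}, 40:65--71, 1982.

\bibitem{beck}
J.~Beck. \emph{Combinatorial Games: Tic-Tac-Toe Theory}. Cambridge University Press, 2008.

\bibitem{CP}
S.~Cambie and M.~Provoost. On edge-colouring-games by Erd\H{o}s, and Bensmail and Mc Inerney. arXiv:2505.03497, 2025.

\bibitem{ES}
P.~Erd\H{o}s and J.~L. Selfridge. On a combinatorial game. \emph{Journal of Combinatorial Theory, Series A}, 14:298--301, 1973.

\bibitem{gebauer}
H.~Gebauer. On the clique-game. \emph{European Journal of Combinatorics}, 33(1):8--19, 2012.

\bibitem{guy}
R.~K. Guy. A miscellany of Erd\H{o}s problems. \emph{The American Mathematical Monthly}, 90(2):118--120, 1983.

\bibitem{MS}
A.~Malekshahian and S.~Spiro. On a clique-building game of Erd\H{o}s. \emph{Journal of Graph Theory}, 2026. doi:10.1002/jgt.70061; arXiv:2410.18304.

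\end{thebibliography}

\end{document}
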